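\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dB}{\dot{B}}
\newcommand{\dH}{\dot{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}

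\begin{document}
\title[Stationary quasi-geostrophic equation]
{Unconditional uniqueness and large solutions\\ for the stationary quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary quasi-geostrophic equation with Laplacian dissipation on $\R^2$.
Fujii and Iwabuchi found the exact range of $(p,q)$ in which it is well-posed for small forces in $\dB_{p,q}^{2/p-3}$ and small solutions in $\dB_{p,q}^{2/p-1}$.
We improve both the uniqueness and the existence throughout this range.
For $q<\infty$, a small force has only one solution in $\dB_{p,q}^{2/p-1}+L^r$, for every $4\leq r<\infty$ and with no bound on the size of the solution.
Moreover, every force, however large, has a solution in $\dB_{p,q}^{2/p-1}+\dH^{1/2}$.
For $q=\infty$, both results hold under a smallness condition in the high frequency limit.
Uniqueness does not extend to large forces: we construct a smooth force with two smooth solutions that belong to all of these critical spaces.
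\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper is about steady states of the dissipative quasi-geostrophic equation in the plane:
\begin{equation}\label{eq:QG}
\begin{cases}
-\Delta\theta+u\cdot\nabla\theta=f, &\qquad x\in\R^2,\\
u=\cR\theta:=\nabla^\perp\Lambda^{-1}\theta, &\qquad x\in\R^2.
\end{cases}
\end{equation}
The force $f$ is given, $\Lambda=(-\Delta)^{1/2}$, and $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$.
The dilation $(\theta,f)\mapsto(\lambda\theta(\lambda\,\cdot),\lambda^3f(\lambda\,\cdot))$ preserves \eqref{eq:QG}. For dyadic $\lambda$ it also preserves the norms of
\[
X_{p,q}:=\dB_{p,q}^{\frac2p-1}(\R^2),\qquad Y_{p,q}:=\dB_{p,q}^{\frac2p-3}(\R^2).
\]
We call $(p,q)$ \emph{admissible} if $1\leq p<4$ and $1\leq q\leq\infty$, or if $(p,q)=(4,2)$.
Fujii--Iwabuchi \cite[Theorems 1.2 and 1.3]{FI} proved that, for admissible $(p,q)$, each small $f\in Y_{p,q}$ has exactly one solution $\Phi(f)$ in a small ball of $X_{p,q}$, and that $\Phi$ is Lipschitz continuous.
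For all other pairs they showed that the solution map is discontinuous at the origin.
Thus the range of indices is final, but the theorem carries two smallness assumptions, one on the solution and one on the force.
Our purpose is to remove the first from the uniqueness statement and the second from the existence statement.

\subsection*{Earlier work and the place of this paper}
For dissipation of order less than two, steady states were constructed for small forces by Dai \cite{Dai} and Hadadifard--Stefanov \cite{HS}.
In the same setting Chamorro--Cortez \cite{CC} obtained weak solutions for forces in the dual of the energy space, together with Liouville theorems for $f=0$ under additional integrability assumptions.
Convex integration produces non-unique steady states of low regularity on the torus; see Cheng--Kwon--Li \cite{CKL} and Dai--Peng \cite{DP}.
For the forced evolution problem, non-uniqueness was derived from unstable vortices in \cite{CFMS,MS}.

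The planar stationary Navier--Stokes equations scale like \eqref{eq:QG}.
Fujii \cite{F24,F26} showed that they are ill-posed in critical Besov spaces, and that even their small $L^2$ solutions are not unique.
Uniqueness theorems for those equations that allow large and slowly decaying solutions were proved by Korobkov--Ren \cite{KR} and Guillod--Korobkov--Ren \cite{GKR}. They concern flows with finite Dirichlet integral and nonzero velocity at infinity, past an obstacle or driven by a compactly supported force.

For \eqref{eq:QG} with forces in $Y_{p,q}$, we know of no earlier result beyond the small balls of \cite{FI}.
Such forces are rough and need not be localized, so that even $\Phi(f)$ may fail to be a function.
On the other hand, a competing solution in $L^r$ may decay much more slowly than the critical rate $|x|^{-1}$. Its transport term then dominates the dissipation at large scales.
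Our uniqueness proof has to handle these two features together.

\subsection*{The notion of solution and the main results}
For regular functions we write the nonlinearity in the symmetric form
\[
\cN[a,b]:=\frac12\div(a\cR b+b\cR a).
\]
Let $S_j$ be the smooth cut-off to frequencies $|\xi|\lesssim2^j$ and let $\Delta_j=S_j-S_{j-1}$.
If $(p,q)$ is admissible and $4\leq r<\infty$, then
\begin{equation}\label{eq:limit}
\cN[a,b]:=\lim_{J\to\infty}\cN[S_Ja,S_Jb]
\end{equation}
exists in $\mathscr S'(\R^2)$ for all $a,b\in X_{p,q}+L^r$; see Lemma \ref{lemm:def}.

\begin{df}
Let $(p,q)$ be admissible and $4\leq r<\infty$.
We call $\theta\in X_{p,q}+L^r$ a solution to \eqref{eq:QG} if $-\Delta\theta+\cN[\theta,\theta]=f$ in $\mathscr S'(\R^2)$.
\end{df}

For $\theta\in X_{p,q}$ this is the notion used in \cite{FI}. (The sign of the quadratic term is immaterial, as one may replace $(\theta,f)$ by $(-\theta,-f)$.)
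Our first result says that a small force has no solution besides the small one.

\begin{thm}[Unconditional uniqueness]\label{thm:U}
For each admissible $(p,q)$ there is $\delta=\delta(p,q)>0$ with the following property.
Let $\n{f}_{Y_{p,q}}\leq\delta$, and let $\theta=a+b$ be a solution to \eqref{eq:QG} with $a\in X_{p,q}$ and $b\in L^r(\R^2)$ for some $4\leq r<\infty$.
If $q=\infty$, assume also that
\begin{equation}\label{eq:tail-a}
\limsup_{j\to+\infty}2^{(\frac2p-1)j}\n{\Delta_ja}_{L^p}\leq\delta.
\end{equation}
Then $\theta=\Phi(f)$. In particular, $\theta\in X_{p,q}$ and $\n{\theta}_{X_{p,q}}\leq C\n{f}_{Y_{p,q}}$.
\end{thm}

The second result gives a solution in the same class for forces of any size. Recall that $\dH^{1/2}(\R^2)\subset L^4(\R^2)$.

\begin{thm}[Existence for large forces]\label{thm:E}
Let $(p,q)$ be admissible and $f\in Y_{p,q}$. If $q=\infty$, assume that
\begin{equation}\label{eq:tail-f}
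\limsup_{j\to+\infty}2^{(\frac2p-3)j}\n{\Delta_jf}_{L^p}\leq\delta
\end{equation}
for a suitable $\delta=\delta(p)>0$.
Then \eqref{eq:QG} has a solution $\theta\in X_{p,q}+\dH^{1/2}(\R^2)$, and $(1-S_J)\theta\in X_{p,q}$ for every $J\in\Z$.
\end{thm}

Theorem \ref{thm:U} has two conclusions: the solution is unique, and it has the critical decay. Each of them can fail for a large force.

\begin{thm}[Failure for large forces]\label{thm:N}
The following statements hold.
\begin{enumerate}
\item There is a smooth $f\in Y_{1,1}$ for which \eqref{eq:QG} has two distinct smooth solutions in $X_{1,1}$. Hence uniqueness in $X_{p,q}$ fails for large forces, for every admissible $(p,q)$.
\item There is a smooth $f\in L^1\cap\bigcap_{p>1}Y_{p,\infty}$ for which \eqref{eq:QG} has a smooth solution $\theta\in\dH^{1/2}$ that does not belong to $\dB^{-1}_{\infty,\infty}$, and hence to no $X_{p,q}$.
\end{enumerate}
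\end{thm}

Finally, Theorem \ref{thm:U} turns the norm inflation found in \cite{FI} for $p=4$ and $q<2$ into non-existence.

\begin{cor}\label{cor}
Let $1\leq q<2$. In a sufficiently small open ball of $Y_{4,q}$ centered at the origin, the forces that have a solution in $X_{4,q}$, of any size, form a meager set.
\end{cor}

\begin{rem}
Let us comment on the scope of these results.
\begin{enumerate}
\item The constant $\delta$ in Theorem \ref{thm:U} is independent of $r$. The value $r=\infty$ must be excluded, since constants could then be added to $\theta$.
\item We do not prove that every large force has a solution in $X_{p,q}$ itself. By Theorem \ref{thm:E}, only the limit $j\to-\infty$ is in question when $q<\infty$.
The force in Theorem \ref{thm:N}(2) is integrable and so satisfies \eqref{eq:tail-f}. Thus, for $q=\infty$ and $p>1$, solutions in the class of Theorem \ref{thm:E} need not have the critical decay.
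\item We do not know whether \eqref{eq:tail-a} and \eqref{eq:tail-f} can be dropped. Their analogues for $q<\infty$ hold automatically.
\end{enumerate}
\end{rem}

The proof of Theorem \ref{thm:U} does not compare $\theta$ with $\Phi(f)$ directly.
We construct a small corrector $\Theta$ whose dyadic pieces are transported by the low frequencies of the unknown velocity, with bounds independent of that velocity.
The remainder $\eta=\theta-\Theta$ then solves $-\Delta\eta+\div(\eta\cR\eta+F)=0$, where $F$ depends only on the oscillation of $\eta$.
Although $F$ is nonlocal, on the set $\{|\eta|>t\}$ it is controlled by the gradient of a slightly lower truncation of $\eta$.
An iteration over levels gives $\nabla\eta\in L^2$, and an energy estimate then gives $\eta=0$.
The corrector is in the spirit of the frequency localized transport-diffusion estimates in \cite{BCD} and of the paracontrolled ansatz of \cite{GIP}. The use of truncations goes back to De Giorgi and Stampacchia.

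Section \ref{sec:pre} fixes the notation and recalls the cancellation in the nonlinear term.
Theorem \ref{thm:U} and Corollary \ref{cor} are proved in Section \ref{sec:U}, Theorem \ref{thm:E} in Section \ref{sec:E}, and Theorem \ref{thm:N} in Section \ref{sec:N}.

\section{Preliminaries}\label{sec:pre}
The letter $C$ stands for constants that may change from line to line, and $\jb{x}=(1+|x|^2)^{1/2}$.
The \emph{spectrum} of a distribution is the support of its Fourier transform.
Fix an even $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$, $\chi'<0$ on $(1,2)$ and $\chi=0$ on $[2,\infty)$. Put
\[
S_j=\chi(2^{-j}\Lambda),\qquad \Delta_j=S_j-S_{j-1},\qquad P_j=S_{j+1}-S_{j-2},\qquad a_j=\Delta_ja.
\]
The symbols of $\Delta_j$ and $P_j$ are supported in $\mathcal A_j=\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$, and
\begin{equation}\label{eq:P}
P_j\Delta_j=\Delta_j,\qquad P_jS_{j-5}=0,\qquad P_jS_{j+2}=P_j.
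\end{equation}
The norm of $\dB^s_{p,q}$ is the $\ell^q(\Z)$ norm of $2^{sj}\n{a_j}_{L^p}$.
We always have $s<2/p$, and we realize $\dB^s_{p,q}$ as a space of tempered distributions with $a=\sum_ja_j$.
The inhomogeneous spaces are denoted by $B^s_{p,q}$.
Bernstein's inequality shows that $X_{p,q}$ increases with $p$ and $q$, and that
\[
\n{a_j}_{L^m}\leq C2^{(1-\frac2m)j}\n{a}_{X_{p,q}},\qquad p\leq m\leq\infty.
\]
In particular $S_Ja\in L^r$ if $p\leq4\leq r$. See \cite{BCD} for these facts.

The second part of the next lemma is the double divergence structure used in \cite{FI}.

\begin{lemm}\label{lemm:pair}
Let $a$ and $b$ have spectra in $\mathcal A_j$ and $\mathcal A_k$. Let $l=\max\{j,k\}$ and $1/m=1/m_1+1/m_2\leq1$.
\begin{enumerate}
\item We have $\n{\cN[a,b]}_{L^m}\leq C2^l\n{a}_{L^{m_1}}\n{b}_{L^{m_2}}$. If $|j-k|\geq5$, the spectrum of $\cN[a,b]$ lies in $\{2^{l-3}\leq|\xi|\leq2^{l+3}\}$.
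\item If $|j-k|\leq4$, then $\cN[a,b]=\div\div M$, where $M$ has spectrum in $\{|\xi|\leq2^{k+7}\}$ and
\[
\n{M}_{L^m}\leq C2^{-k}\n{a}_{L^{m_1}}\n{b}_{L^{m_2}}.
\]
\end{enumerate}
The constant $C$ does not depend on the exponents.
\end{lemm}
\begin{proof}
Part (1) follows from the inequalities of H\"older and Bernstein. The bilinear symbol of $\cN$ is
\[
-\frac{\xi\cdot\zeta^\perp}{2}\Big(\frac1{|\zeta|}-\frac1{|\xi|}\Big)
=-(\xi+\zeta)\otimes(\xi+\zeta):\frac{\zeta^\perp\otimes(\xi-\zeta)}{2|\xi||\zeta|(|\xi|+|\zeta|)}.
\]
The last matrix is homogeneous of degree $-1$ and smooth for $\xi,\zeta\neq0$.
After a smooth cut-off to $|\xi|\sim|\zeta|\sim2^k$, its inverse Fourier transform has norm at most $C2^{-k}$ in $L^1(\R^4)$. This gives (2).
\end{proof}

We call the pairs with $|j-k|\leq4$ \emph{resonant}.

\begin{lemm}\label{lemm:def}
Let $(p,q)$ be admissible and $4\leq r<\infty$.
Let $a=\sum_ja^j$, where $a^j$ has spectrum in $\mathcal A_j$ and either $\{2^{(2/p-1)j}\n{a^j}_{L^p}\}\in\ell^q$ or $\{\n{a^j}_{L^r}\}\in\ell^\infty$.
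Let $b=\sum_kb^k$ also be of one of these two types.
Then the limit \eqref{eq:limit} exists and equals $\sum_{j,k}\cN[a^j,b^k]$, and this series converges absolutely against every Schwartz function.
Moreover, $S_j\cN[a,b]\to0$ uniformly as $j\to-\infty$.
\end{lemm}
\begin{proof}
We may assume $p\geq2$. We have $\n{a^j}_{L^\infty}+\n{b^j}_{L^\infty}\leq C(2^j+2^{2j/r})$.
Hence Lemma \ref{lemm:pair}(1) handles the pairs with $j,k\leq4$ and all non-resonant pairs.
For the remaining pairs, the matrices $M$ are summable in $L^1+L^\infty$.
Indeed, if both series are of the first type, then $\n{M}_{L^{p/2}}\leq2^{(1-4/p)k}c_jc_k'$ with $c,c'\in\ell^q$, which is summable by admissibility.
Otherwise $\n{M}_{L^1+L^\infty}\leq C2^{-k/2}$.
These bounds hold uniformly for $S_Ja^j$ and $S_Jb^k$, so dominated convergence gives the first claim.
They also show that $S_0\cN[a,b]$ is the divergence of a bounded field, which implies the last claim.
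\end{proof}

\begin{lemm}[{\cite[Lemma 3.1]{FI}}]\label{lemm:FI}
If $(p,q)$ is admissible, then
\[
\n{\cN[a,b]}_{Y_{p,q}}\leq C\n{a}_{X_{p,q}}\n{b}_{X_{p,q}},\qquad a,b\in X_{p,q}.
\]
\end{lemm}

\section{Proof of Theorem \ref{thm:U}}\label{sec:U}
In this section, $C$ depends only on $p$ and $q$.

\subsection*{Key lemmas}
We begin with a linear estimate that is uniform in the drift. The damping term acts only on frequencies that will be removed by $P_j$.

\begin{lemm}\label{lemm:res}
There is $\kappa>0$ with the following property.
Let $2\leq p\leq4$ and $j\in\Z$, and let $V$ be a bounded, smooth, divergence-free vector field. Then
\[
L=-\Delta+V\cdot\nabla+\kappa4^jS_{j-5}:W^{2,p}\to L^p
\]
is invertible, and $\n{\vartheta}_{L^p}\leq\kappa^{-1}4^{-j}\n{L\vartheta}_{L^p}$.
\end{lemm}
\begin{proof}
By scaling we may take $j=0$. Put $\beta=|\vartheta|^{p-2}\vartheta$ and $W=|\vartheta|^{p/2-1}\vartheta$. Then
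\[
\int(-\Delta\vartheta+V\cdot\nabla\vartheta)\beta\,dx=\frac{4(p-1)}{p^2}\n{\nabla W}_{L^2}^2\geq\frac34\n{\nabla W}_{L^2}^2.
\]
Both $(\vartheta(x)-\vartheta(y))(\beta(x)-\beta(y))$ and $|W(x)-W(y)|^2$ are comparable to
$(|\vartheta(x)|+|\vartheta(y)|)^{p-2}|\vartheta(x)-\vartheta(y)|^2$.
The kernel $K$ of $S_{-5}$ is even and has integral one. Therefore
\begin{align*}
\int(\vartheta-S_{-5}\vartheta)\beta\,dx
&=\frac12\iint K(x-y)(\vartheta(x)-\vartheta(y))(\beta(x)-\beta(y))\,dxdy\\
&\leq C\iint|K(x-y)||W(x)-W(y)|^2\,dxdy
\leq C_1\n{\nabla W}_{L^2}^2.
\end{align*}
With $\kappa=1/(2C_1)$ we obtain $\kappa\n{\vartheta}_{L^p}^p\leq\int\beta L\vartheta\,dx$, which gives the estimate.
Elliptic regularity and interpolation now bound $\n{\vartheta}_{W^{2,p}}$ by a multiple of $\n{L\vartheta}_{L^p}$, uniformly for the drifts $\tau V$ with $0\leq\tau\leq1$.
For $\tau=0$ the operator is invertible, since its symbol is smooth and positive. The method of continuity completes the proof.
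\end{proof}

The next lemma constructs the corrector. No smallness of $\theta$ is assumed.

\begin{lemm}\label{lemm:corr}
Let $(p,q)$ be admissible with $p\geq2$, and let $\n{f}_{Y_{p,q}}$ be sufficiently small in terms of $p$ and $q$.
Let $\theta\in X_{p,q}+L^r$ with $4\leq r<\infty$.
Then there are functions $\vartheta^j$, with spectra in $\{|\xi|\leq2^{j+4}\}$, such that
\begin{equation}\label{eq:corr-bd}
\big\|\{2^{(\frac2p-1)j}\n{\vartheta^j}_{L^p}\}_{j\in\Z}\big\|_{\ell^q}\leq C\n{f}_{Y_{p,q}},
\end{equation}
and such that $\Theta=\sum_jP_j\vartheta^j$ and $v=\cR(\theta-\Theta)$ satisfy
\begin{equation}\label{eq:corr}
-\Delta\Theta+\cN[\Theta,\Theta]+\sum_j\div P_j(\vartheta^jS_{j-5}v)=f.
\end{equation}
\end{lemm}
\begin{proof}
Let $L_j$ be the operator of Lemma \ref{lemm:res} with $V=S_{j-5}\cR\theta$.
In the space of sequences normed by the left side of \eqref{eq:corr-bd}, consider the system
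\[
\vartheta^j=L_j^{-1}\Big\{\Delta_j\big(f-\cN[\Theta,\Theta]\big)+S_{j+2}\div\big(\vartheta^jS_{j-5}\cR\Theta\big)\Big\},
\qquad\Theta=\sum_jP_j\vartheta^j.
\]
The norm of the sequence controls $\n{\Theta}_{X_{p,q}}$ and $2^{-j}\n{S_{j-5}\cR\Theta}_{L^\infty}$.
By Lemmas \ref{lemm:FI} and \ref{lemm:res}, the right side is the sum of a fixed element of norm at most $C\n{f}_{Y_{p,q}}$ and a bounded quadratic map. The bounds are independent of $\theta$.
The contraction principle gives a solution satisfying \eqref{eq:corr-bd}.
Applying $P_jL_j$, using \eqref{eq:P} and summing over $j$, we get \eqref{eq:corr}.
Finally we replace $\vartheta^j$ by $S_{j+3}\vartheta^j$. This changes neither $P_j\vartheta^j$ nor $P_j(\vartheta^jS_{j-5}v)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:U}}
\begin{proof}
The proof has four steps.

\noindent{\it Step 1. The equation for the remainder.}
Moving $S_Ja$ into $b$ for a large $J$, we may assume $\n{a}_{X_{p,q}}\leq C\delta$.
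It suffices to prove that $\theta$ has norm at most $C\delta$ in $X_{\max\{p,2\},q}$, because small solutions are unique in that space.
So we assume $p\geq2$.
The dilation with $\lambda=2^{-N}$ multiplies $\n{b}_{L^r}$ by $2^{-N(1-2/r)}$. Taking $N$ large, we may also assume
\begin{equation}\label{eq:b}
\n{b}_{L^r}\leq\delta,\qquad\sum_{j\leq k}\n{b_j}_{L^\infty}\leq\delta2^k\quad(k\geq-4).
\end{equation}

Take $\vartheta^j$ and $\Theta$ from Lemma \ref{lemm:corr}, and put $\Theta^j=P_j\vartheta^j$, $\eta=\theta-\Theta$ and $v=\cR\eta$. Then
\begin{equation}\label{eq:vt}
\n{\vartheta^j}_{L^m}\leq C\delta2^{(1-\frac2m)j},\qquad p\leq m\leq\infty.
\end{equation}
For a distribution $\zeta$, define
\[
F_{jk}[\zeta]=
\begin{cases}
\Theta^j\cR\zeta_k+\zeta_k\cR\Theta^j,& j\leq k+4,\\[2pt]
(P_j\vartheta^j)\cR\zeta_k-P_j(\vartheta^j\cR\zeta_k)-(\Lambda^{-1}\Theta^j)\nabla^\perp\zeta_k,& j\geq k+5.
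\end{cases}
\]
The divergence of $F_{jk}[\zeta]$ is $2\cN[\Theta^j,\zeta_k]$ in the first case, and $2\cN[\Theta^j,\zeta_k]-\div P_j(\vartheta^j\cR\zeta_k)$ in the second.
Subtracting \eqref{eq:corr} from the equation for $\theta$ and using Lemma \ref{lemm:def}, we find
\begin{equation}\label{eq:eta}
-\Delta\eta+\cN[\eta,\eta]+\sum_{j,k}\div F_{jk}[\eta]=0.
\end{equation}
If $K_j$ is the kernel of $P_j$, the commutator in $F_{jk}[\zeta]$ equals
\begin{equation}\label{eq:comm}
\int K_j(y)\big(\cR\zeta_k(x)-\cR\zeta_k(x-y)\big)\vartheta^j(x-y)\,dy.
\end{equation}
Hence, for all $j,k$ and $1/m=1/m_1+1/m_2\leq1$,
\begin{equation}\label{eq:Fjk}
\n{F_{jk}[\zeta]}_{L^m}\leq C\min\{1,2^{k-j}\}\n{\vartheta^j}_{L^{m_1}}\n{\zeta_k}_{L^{m_2}}.
\end{equation}
The spectrum of $F_{jk}[\zeta]$ lies in the annulus or the ball described in Lemma \ref{lemm:pair}, according as $|j-k|\geq5$ or $|j-k|\leq4$.

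\noindent{\it Step 2. The remainder is H\"older continuous.}
Define a linear operator by
\begin{align*}
\cK\zeta=-(1-S_0)(-\Delta)^{-1}\Big\{&\sum_{j,k}\div F_{jk}[\zeta]\\
&+2\sum_{j\leq k-5}\cN[\eta_j,\zeta_k]+\sum_{|j-k|\leq4}\cN[\eta_j,\zeta_k]\Big\},
\end{align*}
where the multiplier is applied term by term. By \eqref{eq:eta}, we have $\eta=S_0\eta+\cK\eta$.
We claim that $\cK$ has norm at most $C\delta$ on each of the spaces
\[
Z_0=B^{-1/2}_{4,q},\qquad Z_1=B^{-1/4}_{\infty,\infty},\qquad Z_2=B^{3/4}_{\infty,\infty}.
\]

Let $m\in\{4,\infty\}$, $z_k=\n{\zeta_k}_{L^m}$ and $i\geq0$, and write $\eta=(a-\Theta)+b$.
By \eqref{eq:b}, \eqref{eq:vt}, Lemma \ref{lemm:pair}(1) and \eqref{eq:Fjk} with $m_1=\infty$, the non-resonant pairs contribute at most $C\delta\sum_{k\leq i+4}2^{k-i}z_k$ to $\n{\Delta_i\cK\zeta}_{L^m}$.
A resonant pair contributes only if $k\geq i-8$.
By Lemma \ref{lemm:pair}(2) and Bernstein's inequality, its contribution is at most $C\delta2^{2(i-k)/p}z_k$ when the coefficient is $\Theta^j$ or $(a-\Theta)_j$.
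It is at most $C\delta2^{2i/r-k}z_k\leq C\delta2^{i-k}z_k$ when the coefficient is $b_j$. Altogether,
\[
\n{\Delta_i\cK\zeta}_{L^m}\leq C\delta\Big(\sum_{k\leq i}2^{k-i}z_k+\sum_{k>i}2^{\frac2p(i-k)}z_k\Big).
\]
Since $z_k\leq C\n{S_0\zeta}_{L^m}$ for $k<0$, this proves the claim whenever the regularity index lies in $(-2/p,1)$.
There remain only the resonant terms with coefficients $\Theta^j$ and $(a-\Theta)_j$, on $Z_0$, when $(p,q)=(4,2)$.
By the Cauchy--Schwarz inequality, the sum of their matrices $M$ over $k\geq-8$ has $L^2$ norm at most $C\delta\n{\zeta}_{Z_0}$.
As $L^2\subset B^{-1/2}_{4,2}$, the claim follows.

Since $L^r\subset L^4+L^\infty$, we have $\eta\in Z_0+Z_1$. Also $S_0\eta\in Z_2\subset Z_1$.
For small $\delta$ it follows that $\eta=\sum_{n\geq0}\cK^nS_0\eta\in Z_2$. Thus
\begin{equation}\label{eq:holder}
\n{\eta_k}_{L^\infty}\leq K_0\min\{2^{2k/r},2^{-3k/4}\},\qquad k\in\Z,
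\end{equation}
with some finite $K_0$. Each $\eta_k$ lies in $L^r$ and is uniformly continuous, so it vanishes at infinity.
Hence $\eta$ is continuous and vanishes at infinity, $v$ is bounded, and $\cN[\eta,\eta]=\div(\eta v)$.

\noindent{\it Step 3. The remainder has finite Dirichlet integral.}
Introduce the maximal functions
\[
\eta_k^*(x)=\sup_{y\in\R^2}\jb{2^ky}^{-4}\big(|\eta_k|+|v_k|+2^{-k}|\nabla\eta_k|+2^{-k}|\nabla v_k|\big)(x-y).
\]
They satisfy $\n{\eta_k^*}_{L^\infty}\leq C\n{\eta_k}_{L^\infty}$ and $|v_k(x)-v_k(x-y)|\leq2^k|y|\jb{2^ky}^4\eta_k^*(x)$.
From the definition of $F_{jk}$, \eqref{eq:comm} and \eqref{eq:vt}, we get $|F_{jk}[\eta]|\leq H_{jk}\eta_k^*$ with functions $H_{jk}\geq0$ such that $\n{H_{jk}}_{L^4}\leq C\delta2^{j/2}\min\{1,2^{k-j}\}$.
Summing over $j$, we see that $F=\sum_{j,k}F_{jk}[\eta]$ satisfies
\begin{equation}\label{eq:pointwise}
|F|\leq\sum_kH^k\eta_k^*,\qquad\n{H^k}_{L^4}\leq C\delta2^{k/2}.
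\end{equation}
By \eqref{eq:holder}, the series for $F$ converges absolutely in $L^4$.
Now \eqref{eq:eta} reads $\Delta\eta=\div(\eta v+F)$, and so $\eta\in H^1_{\rm loc}$.

For $t>0$, put
\[
w_t=(|\eta|-t)_+\sgn\eta,\qquad E_t=\{|\eta|>t\},\qquad D(t)=\n{\nabla w_t}_{L^2}.
\]
The function $w_t$ has compact support. Thus $D(t)$ is finite and $w_t$ may be used as a test function.
The transport term drops out, because $\eta\nabla w_t=\frac12\nabla(\eta^2-t^2)_+$ and $\div v=0$. Hence
\begin{equation}\label{eq:level}
D(t)\leq\n{F}_{L^2(E_t)}.
\end{equation}

Let $0<t<t'$ and $x\in E_{t'}$. Then
\begin{equation}\label{eq:compare}
|\eta(y)-\eta(x)|\leq\frac{2t'}{t'-t}|w_t(y)-w_t(x)|\qquad\text{for all }y\in\R^2.
\end{equation}
To see this, suppose $\eta(x)>t'$. If $\eta(y)\geq t$, the two differences are equal.
Otherwise $|w_t(y)-w_t(x)|\geq t'-t$, while $|\eta(y)-\eta(x)|\leq|w_t(y)-w_t(x)|+2t$. The case $\eta(x)<-t'$ is symmetric.

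Each of the four functions in the definition of $\eta_k^*$ is the convolution of $\eta$ with $4^k\varphi(2^k\cdot)$, for some Schwartz function $\varphi$ of mean zero. Therefore
\[
\eta_k^*(x)\leq C\int4^k\jb{2^kz}^{-4}|\eta(x-z)-\eta(x)|\,dz.
\]
For almost every $x$, the average of $|w_t-w_t(x)|$ over the ball of center $x$ and radius $\rho$ is at most $C\rho\,\mathcal M|\nabla w_t|(x)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator.
Using \eqref{eq:compare} and summing over dyadic annuli, we obtain
\[
\eta_k^*\leq\frac{Ct'}{t'-t}2^{-k}\mathcal M|\nabla w_t|\quad\text{a.e. on }E_{t'},
\qquad
2^k\n{\eta_k^*}_{L^2(E_{t'})}\leq\frac{Ct'}{t'-t}D(t).
\]
Together with \eqref{eq:pointwise} and \eqref{eq:level}, this yields
\[
D(t')\leq C\sum_k2^{k/2}\n{\eta_k^*}_{L^4(E_{t'})}
\leq C\sum_k\n{\eta_k}_{L^\infty}^{1/2}\Big(\frac{t'}{t'-t}D(t)\Big)^{1/2}.
\]
The sum is finite by \eqref{eq:holder}. So $D(t')^2\leq K_1t'(t'-t)^{-1}D(t)$, where $K_1$ is independent of $t$ and $t'$.
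For $t_n=\frac t2(1+2^{-n})$ this gives $D(t_n)^2\leq2^{n+2}K_1D(t_{n+1})$. Since $D(t_n)\leq D(t/2)<\infty$, iteration shows that
\[
D(t)\leq\prod_{n=0}^\infty(2^{n+2}K_1)^{2^{-n-1}}=8K_1.
\]
Letting $t\to0$, we conclude that $\nabla\eta\in L^2$.

\noindent{\it Step 4. The remainder vanishes.}
Let $d_k=2^k\n{\eta_k}_{L^2}$, so that $\n{d}_{\ell^2}\leq C\n{\nabla\eta}_{L^2}$.
By \eqref{eq:vt}, \eqref{eq:Fjk} and Bernstein's inequality,
\begin{align*}
\n{F_{jk}[\eta]}_{L^2}&\leq C2^{k-j}\n{\vartheta^j}_{L^4}\n{\eta_k}_{L^4}\leq C\delta2^{\frac{k-j}2}d_k&&(j\geq k+5),\\
\n{F_{jk}[\eta]}_{L^2}&\leq C\n{\vartheta^j}_{L^\infty}\n{\eta_k}_{L^2}\leq C\delta2^{j-k}d_k&&(j\leq k-5),\\
\n{\Delta_iF_{jk}[\eta]}_{L^2}&\leq C2^{\frac i2}\n{\vartheta^j}_{L^4}\n{\eta_k}_{L^2}\leq C\delta2^{\frac{i-k}2}d_k&&(|j-k|\leq4).
\end{align*}
Taking the spectra into account, we get $\n{\Delta_iF}_{L^2}\leq C\delta\sum_k2^{-|i-k|/2}d_k$ for all $i\in\Z$.
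As $F\in L^4$, it follows that $\n{F}_{L^2}\leq C\delta\n{\nabla\eta}_{L^2}$.
Letting $t\to0$ in \eqref{eq:level}, we arrive at
\[
\n{\nabla\eta}_{L^2}\leq C\delta\n{\nabla\eta}_{L^2}.
\]
For small $\delta$, the function $\eta$ is therefore constant, and so it is zero.
Thus $\theta=\Theta$ has norm at most $C\delta$ in $X_{p,q}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Phi$ be the solution map for $(p,q)=(4,2)$.
By Theorem \ref{thm:U}, a small $f\in Y_{4,q}$ has a solution in $X_{4,q}$ only if $\n{\Phi(f)}_{X_{4,q}}\leq N$ for some integer $N$.
For each $N$ this condition defines a relatively closed set, by Fatou's lemma.
Suppose that this set contains a ball with center $f_*$ and radius $\varepsilon$.
Let $\n{h}_{Y_{4,q}}<\varepsilon$, and let $\tau_y$ denote translation by $y$. Then $\n{\Phi(\tau_yf_*+h)}_{X_{4,q}}\leq N$ for all $y$.

For $a,b\in X_{4,2}$ we have $\cN[\tau_ya,b]\to0$ in $Y_{4,2}$ as $|y|\to\infty$.
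Indeed, by Lemma \ref{lemm:FI} it is enough to consider Schwartz functions with compact spectra away from the origin.
For those, the proof of Lemma \ref{lemm:pair} gives $\cN[\tau_ya,b]=\div\div M_y$ with $\n{M_y}_{L^2}\to0$.
Now $\tau_y\Phi(f_*)+\Phi(h)$ is a small solution for the force $\tau_yf_*+h+2\cN[\tau_y\Phi(f_*),\Phi(h)]$.
By the Lipschitz continuity of $\Phi$, its distance to $\Phi(\tau_yf_*+h)$ in $X_{4,2}$ tends to zero.
Hence $\Phi(\tau_yf_*+h)\to\Phi(h)$ in $\mathscr S'$, and $\n{\Phi(h)}_{X_{4,q}}\leq N$.
This contradicts \cite[Theorem 1.3(2)]{FI}, which provides forces tending to zero in $Y_{4,q}$ whose solutions are unbounded in $X_{4,q}$.
\end{proof}

\section{Proof of Theorem \ref{thm:E}}\label{sec:E}
We split the force into a small part and a part of finite energy, following Calder\'on \cite{Cal}.
The energy estimate uses the multiplier $\Lambda^{-1}\theta$, as in Marchand's theory \cite{Mar} of $\dH^{-1/2}$ solutions to the evolution problem.

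\subsection*{Key lemma}
\begin{lemm}\label{lemm:mixed}
If $(p,q)$ is admissible, then
\begin{equation}\label{eq:mixed}
\n{\cN[a,\eta]}_{\dH^{-3/2}}\leq C\n{a}_{X_{p,q}}\n{\eta}_{\dH^{1/2}}.
\end{equation}
If $2\leq p<4$, then $\cN$ maps $X_{p,\infty}\times X_{p,\infty}$ boundedly into $Y_{2,\infty}$.
\end{lemm}
\begin{proof}
Assume $p\geq2$ and $\n{a}_{X_{p,q}}=1$, and put $e_k=2^{k/2}\n{\eta_k}_{L^2}$.
We estimate the contributions of the terms $\cN[a_j,\eta_k]$ to $2^{-3i/2}\n{\Delta_i\cN[a,\eta]}_{L^2}$.
By Lemma \ref{lemm:pair} and $\n{a_j}_{L^\infty}\leq C2^j$, the pairs with $j\leq k+4$ give at most $C\sum_{k\geq i-8}2^{(i-k)/2}e_k$.
If $p<4$, we place $a_j$ in $L^p$ for the pairs with $j\geq k+5$, and get $C\sum_{k\leq i}2^{(2/p-1/2)(k-i)}e_k$.
If $(p,q)=(4,2)$, we first sum these pairs over $k$, and get $C\n{\eta}_{L^4}\sum_{|j-i|\leq4}2^{-j/2}\n{a_j}_{L^4}$.
Taking the $\ell^2$ norm in $i$ proves \eqref{eq:mixed}.

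Next let $a,b$ have norm one in $X_{p,\infty}$.
The non-resonant pairs contribute at most $C4^i$ to $\n{\Delta_i\cN[a,b]}_{L^2}$, by Lemma \ref{lemm:pair}(1) with $m_1=m_2=4$.
By Lemma \ref{lemm:pair}(2) with $m_1=m_2=p$, the resonant pairs contribute at most $C4^i\sum_{k\geq i-8}2^{(4/p-1)(i-k)}\leq C4^i$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:E}}
\begin{proof}
{\it Step 1. Splitting of the force.}
Let $g=(-\Delta)^{-1}f\in X_{p,q}$ and let $\delta$ be small. We find $g^\flat\in X_{p,q}\cap\dH^{1/2}$ with bounded spectrum such that $g^\sharp=g-g^\flat$ satisfies $\n{g^\sharp}_{X_{p_1,q}}\leq C\delta$, where $(p_1,q)$ is admissible and $p_1$ depends only on $(p,q)$.

If $q<\infty$, this holds with $p_1=p$ by density. If $q=\infty$ and $p\leq2$, take $p_1=p$ and $g^\flat=S_Jg$ with $J$ large.
If $q=\infty$ and $2<p<4$, take $p_1=(p+4)/2$ and
\[
g^\flat=\sum_{j\leq J}P_jG^j,\qquad G^j=g_j\mathbf 1_{\{|g_j|>\varepsilon2^j\}}.
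\]
With $K=\n{g}_{X_{p,\infty}}^p$ we have $\n{g_j}_{L^p}^p\leq K2^{(p-2)j}$. Therefore
\[
\n{G^j}_{L^2}^2\leq K\varepsilon^{2-p},\qquad\n{g_j-G^j}_{L^{p_1}}^{p_1}\leq K\varepsilon^{p_1-p}2^{(p_1-2)j}.
\]
By \eqref{eq:tail-f}, a large $J$ and a small $\varepsilon$ give the required properties.

Let $\Theta\in X_{p_1,q}$ be the small solution for the force $-\Delta g^\sharp$.
Then $\Theta\in X_{p,q}$ in every case, since in the last one Lemma \ref{lemm:mixed} gives $\Theta-g^\sharp\in X_{2,\infty}\subset X_{p,\infty}$.

\noindent{\it Step 2. The large part.}
We look for $\theta=\Theta+\eta$, where $\eta\in\dH^{1/2}$ solves
\begin{equation}\label{eq:large}
-\Delta(\eta-g^\flat)+\cN[2\Theta+\eta,\eta]=0.
\end{equation}
Formally pairing with $\Lambda^{-1}\zeta$ leads to the form
\[
\mathcal G(\eta;\zeta)=(\eta-g^\flat,\zeta)_{\dH^{1/2}}-\int\eta\,\cR\eta\cdot\nabla\Lambda^{-1}\zeta\,dx+2\big\langle\cN[\Theta,\eta],\Lambda^{-1}\zeta\big\rangle.
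\]
It is defined for $\eta\in\dH^{1/2}$, and is linear and continuous in $\zeta\in H^{1/2}$.
Since $\cR\eta\cdot\nabla\Lambda^{-1}\eta=0$, estimate \eqref{eq:mixed} shows for small $\delta$ that
\[
\mathcal G(\eta;\eta)\geq\frac12\n{\eta}_{\dH^{1/2}}^2-\n{g^\flat}_{\dH^{1/2}}\n{\eta}_{\dH^{1/2}},\qquad\eta\in H^{1/2}.
\]
Let $V_n$ be increasing finite dimensional subspaces of $H^{1/2}$ with dense union.
Brouwer's theorem gives $\eta^n\in V_n$ with $\mathcal G(\eta^n;\cdot)=0$ on $V_n$ and $\n{\eta^n}_{\dH^{1/2}}\leq2\n{g^\flat}_{\dH^{1/2}}$.
Along a subsequence, $\eta^n\rightharpoonup\eta$ in $\dH^{1/2}$, and both $\eta^n$ and $\cR\eta^n$ converge strongly in $L^2_{\rm loc}$.
The products $\eta^n\cR\eta^n$ are bounded in $L^2$, so they converge weakly to $\eta\cR\eta$.
Thus $\mathcal G(\eta;\cdot)=0$ on $H^{1/2}$, and every dyadic block of the left side of \eqref{eq:large} vanishes.
The last assertion of Lemma \ref{lemm:def} excludes a polynomial remainder. Hence \eqref{eq:large} holds, and $\theta$ solves \eqref{eq:QG}.

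\noindent{\it Step 3. High frequencies.}
If $p\geq2$, then $(1-S_J)\eta\in X_{2,1}\subset X_{p,q}$ and we are done. Let $p<2$.
Say that $\zeta$ has property $(\mathrm P_m)$ if, for every $J$,
\[
\n{\zeta_j}_{L^m}\leq C_J2^{(\frac12-\frac2m)j},\qquad j\geq J.
\]
Then $\eta$ has $(\mathrm P_2)$, and $g^\flat$ has $(\mathrm P_m)$ for all $m\geq p$.
Suppose that $\eta$ has $(\mathrm P_m)$ with $\max\{p,4/3\}\leq m\leq2$, and let $1/n=1/m+1/4$.
For $w=2\Theta+\eta$ and $j\geq J$, we have $\n{w_j}_{L^m}\leq C_J2^{(1-2/m)j}$ and $\n{S_jw}_{L^4}\leq C_J2^{j/2}$.
So \eqref{eq:large} and Lemma \ref{lemm:pair} give, for $i\geq J$,
\begin{align*}
\n{\Delta_i(\eta-g^\flat)}_{L^n}
&\leq C2^{-i}\sum_{|j-i|\leq4}\n{S_{j-5}w}_{L^4}\n{\eta_j}_{L^m}
+C\sum_{j\geq i-12}2^{-j}\n{w_j}_{L^m}\n{\eta}_{L^4}\\
&\leq C_J2^{-2i/m}.
\end{align*}
That is, $\eta-g^\flat$ has $(\mathrm P_n)$.
We use this with $m=2$ and, if $p<4/3$, once more with $m=4/3$.
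By interpolation $\eta-g^\flat$ has $(\mathrm P_p)$, and hence so does $\eta$. This implies $(1-S_J)\eta\in X_{p,1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}
In this section $(r,\phi)$ are polar coordinates, dyadic blocks are always written with $\Delta_j$, and
\[
\{a,b\}=\nabla^\perp a\cdot\nabla b=r^{-1}(\partial_ra\,\partial_\phi b-\partial_\phi a\,\partial_rb).
\]
For part (1) we use Golovkin's observation \cite{Gol}, which is also the starting point of \cite{F26}. If
\begin{equation}\label{eq:lin}
-\Delta\eta+L_\Theta\eta=0,\qquad L_\Theta\eta:=2\cN[\Theta,\eta]=\{\Lambda^{-1}\Theta,\eta\}+\{\Lambda^{-1}\eta,\Theta\},
\end{equation}
then $\Theta+\eta$ and $\Theta-\eta$ solve \eqref{eq:QG} with the same force.
We obtain such a pair by perturbing a strong vortex that has a steady neutral mode.
Neutral modes of vortices also underlie the instability results discussed in \cite{CFMS}, but we do not use those results.

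\subsection*{A vortex with a neutral mode}
For an integer $n\geq2$, let $H$ be the Hilbert space of real $\eta\in H^1_{\rm loc}$ with $\eta(r,\phi+\pi/n)=-\eta(r,\phi)$ and $\n{\eta}_H=\n{\nabla\eta}_{L^2}<\infty$.
Only the angular modes $\pm n,\pm3n,\dots$ occur in $H$. Hence $\n{\eta/r}_{L^2}\leq\n{\eta}_H$, and $C_c^\infty\cap H$ is dense.
For $\eta$ in this dense set, $\psi=\Lambda^{-1}\eta$ and the components of $\nabla\psi$ have mean zero on circles centered at the origin. Thus
\[
\n{\psi/r^2}_{L^2}+\n{\nabla\psi/r}_{L^2}+\n{\nabla^2\psi}_{L^2}\leq C\n{\eta}_H,
\]
and $\Lambda^{-1}$ extends to a bounded map from $H$ to $H^2_{\rm loc}$.

\begin{lemm}\label{lemm:vortex}
There exist $n\geq2$ and radial functions $\Theta_0,V\in C_c^\infty(\R^2\setminus\{0\})$, with $V\geq0$, such that $\Psi_0=\Lambda^{-1}\Theta_0$ and $\Omega=\Psi_0'/r$ have the following properties.
\begin{enumerate}
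\item We have $\Theta_0'=V\Psi_0'$. The function $\Omega$ is nonzero on $\supp V$ and nonzero almost everywhere, but it vanishes at some positive radius.
\item The kernel of $A=I-V\Lambda^{-1}$ in $H$ is $E=\{\Re(c\eta_0)\,;\,c\in\mathbb C\}$. Here $\eta_0\in C_c^\infty$ is complex valued, and $\psi_0:=\Lambda^{-1}\eta_0=W(r)e^{in\phi}$ with $W>0$ on $(0,\infty)$ and $W=O(r^{-n-1})$ at infinity.
\end{enumerate}
\end{lemm}
\begin{proof}
On the mode $e^{il\phi}$ with $l\geq1$, the operator $\Lambda^{-1}$ has the following symmetric kernel with respect to $s\,ds$:
\[
k_l(r,s)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos l\phi}{|r-se^{i\phi}|}\,d\phi
=\frac1r\sum_{m=0}^\infty c_mc_{m+l}\Big(\frac sr\Big)^{2m+l}\quad(s<r),
\]
where $c_m=4^{-m}\binom{2m}{m}$. So $k_l$ is positive, and it decreases strictly to zero as $l\to\infty$.
Write $|r-se^{i\phi}|^2=(r-s)^2+4rs\sin^2(\phi/2)$, and take $r=R+y$ and $s=R+y'$ with $|y|,|y'|\leq2$.
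For fixed $l$ we find, uniformly for $y\neq y'$,
\begin{equation}\label{eq:log}
sk_l(r,s)=\frac1\pi\log\frac R{|y-y'|}+b_l+o(1)\qquad(R\to\infty),
\end{equation}
with a constant $b_l$.

Let $\Theta_0=\chi(r-R)$. Then $\Psi_0'(r)=\int k_1(r,s)\Theta_0'(s)s\,ds$. As $\chi'$ is odd, \eqref{eq:log} gives
\[
\Psi_0'(R+y)\to\frac1\pi\int_1^2\log\Big|\frac{y+y'}{y-y'}\Big|\chi'(y')\,dy'
\]
uniformly for $|y|\leq2$. The limit has the sign of $-y$.
Hence, for all $R\geq R_0$, the function $V=\Theta_0'/\Psi_0'$ is positive for $1<|y|<2$ and extends by zero to a smooth function. As a function of $y$, it has a nonzero uniform limit when $R\to\infty$.
Moreover $\Omega\neq0$ on $\supp V$, and $\Omega$ changes sign in $(R-1,R+1)$.
The field $\nabla\Psi_0$ is real analytic off $\supp V$, and it is nonzero on the boundary of each component of that open set. So $\Omega\neq0$ almost everywhere, and (1) holds.

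Let $\mu_l(R)$ be the norm of the Hilbert--Schmidt operator on $L^2(\{1<|y|<2\})$ with the positive kernel $(rV(r))^{1/2}k_l(r,s)(sV(s))^{1/2}$.
By the Perron--Frobenius theorem for positive kernels, $\mu_l(R)$ is a simple eigenvalue with a positive eigenfunction.
It is continuous in $R$, and it decreases strictly to zero as $l\to\infty$. By \eqref{eq:log}, it tends to infinity as $R\to\infty$.
Choose $n\geq2$ with $\mu_n(R_0)<1$, and then $R>R_0$ with $\mu_n(R)=1$.
Since $\mu_l(R)<1$ for $l>n$, only the modes $\pm n$ contribute to $\ker A$.
The identity $\eta_0=V\Lambda^{-1}\eta_0$ gives the smoothness of $\eta_0$, and the formula for $k_n$ gives the properties of $W$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:N}}
\begin{proof}[Proof of (1)]
{\it Step 1. Reduction to two dimensions.}
We look for a nonzero solution of \eqref{eq:lin} with
\[
\Theta=\lambda\Theta_0+t\Theta_1,\qquad\Theta_1=\alpha(r)\cos2n\phi.
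\]
The smooth function $\alpha$, compactly supported in $\{r>0\,;\,\Omega(r)\neq0\}$, is chosen in Step 2.
Let $(-\Delta)^{-1}:H^*\to H$ be the Riesz isomorphism, and put
\[
\cJ=(-\Delta)^{-1}\Omega\partial_\phi,\qquad B=(-\Delta)^{-1}L_{\Theta_1}.
\]
By Lemma \ref{lemm:vortex}(1), $L_{\Theta_0}=\Omega\partial_\phi A$. So \eqref{eq:lin} becomes $(I+\lambda\cJ A+tB)\eta=0$.
The operators $I-A$ and $B$ are compact on $H$, by Rellich's theorem and the bound $|\cR\Theta_1|\leq C\jb{x}^{-2}$.
The operator $\cJ$ is bounded, skew-adjoint and injective, so it has dense range.
Hence $T_\lambda=(I+\lambda\cJ)^{-1}$ has norm at most one, and the identity $\lambda T_\lambda\cJ=I-T_\lambda$ shows that $T_\lambda\to0$ strongly as $\lambda\to\infty$. It follows that
\[
A_{\lambda,t}:=T_\lambda(I+\lambda\cJ A+tB)=A+T_\lambda(I-A+tB)
\]
tends to $A$ in operator norm, uniformly for bounded $t$.

Define $\Gamma:H\to\mathbb C$ by $\Gamma\zeta=\int\overline{\psi_0}\zeta\,dx$. This map is bounded, since $r\psi_0\in L^2$.
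Put $e_c=\Re(c\eta_0)$. Then $\Gamma A=0$ and $\Gamma e_c=\frac c2\int V|\psi_0|^2dx$.
By the Fredholm alternative, $H=E\oplus\ker\Gamma$ and $A$ is an automorphism of $\ker\Gamma$.
For large $\lambda$ there is therefore a unique $e_c'\in\ker\Gamma$ with $A_{\lambda,t}(e_c+e_c')\in E$, and $\n{e_c'}_H\leq C\n{A_{\lambda,t}e_c}_H$.
It suffices to find $\lambda$ and $t$ for which the real linear map
\[
d_{\lambda,t}:\mathbb C\to\mathbb C,\qquad d_{\lambda,t}(c)=\Gamma A_{\lambda,t}(e_c+e_c'),
\]
is singular.

\noindent{\it Step 2. The determinant vanishes.}
The function $-\Delta e_c+tL_{\Theta_1}e_c$ is smooth, has the symmetry of $H$, and has compact support in $\{r>0,\ \Omega\neq0\}$. Hence
\[
e_c+tBe_c=\cJ\zeta_c,\qquad\zeta_c=\partial_\phi^{-1}\big(\Omega^{-1}(-\Delta e_c+tL_{\Theta_1}e_c)\big)\in H.
\]
Consequently $\lambda A_{\lambda,t}e_c=(I-T_\lambda)\zeta_c\to\zeta_c$.
In particular $e_c'=O(\lambda^{-1})$, and $\Gamma A_{\lambda,t}e_c'=\Gamma(A_{\lambda,t}-A)e_c'=o(\lambda^{-1})$.
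Comparing angular modes, we obtain
\[
\lim_{\lambda\to\infty}\lambda d_{\lambda,t}(c)=\Gamma\zeta_c=\beta c+t\gamma\overline c,
\]
where $\beta\in\mathbb C$ is independent of $t$ and, after integration by parts,
\[
2in\gamma=\int\frac{\overline{\psi_0}}{\Omega}L_{\Theta_1}\overline{\eta_0}\,dx
=\int\Theta_1\Big(\big\{\overline{\psi_0}/\Omega,\overline{\psi_0}\big\}+\Lambda^{-1}\big\{\overline{\eta_0},\overline{\psi_0}/\Omega\big\}\Big)dx.
\]
Both terms in the parentheses are radial multiples of $e^{-2in\phi}$.
The second is bounded, because $\{\overline{\eta_0},\overline{\psi_0}/\Omega\}\in C_c^\infty$. The first equals
\[
-\frac{in}r\Big(\frac1\Omega\Big)'W^2e^{-2in\phi},
\]
which is unbounded near a positive zero of $\Omega$.
Their sum is thus nonzero at some radius where $\Omega\neq0$. Taking for $\alpha$ a narrow bump at that radius, we get $\gamma\neq0$.

The real determinant of $c\mapsto\beta c+t\gamma\overline c$ is $|\beta|^2-t^2|\gamma|^2$.
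Fix $t_1>|\beta|/|\gamma|$, and then fix $\lambda$ so large that $d_{\lambda,t}$ is defined for $0\leq t\leq t_1$ and $\det d_{\lambda,t_1}<0$.
For $t=0$ the construction commutes with all rotations. So $d_{\lambda,0}$ is complex linear, and $\det d_{\lambda,0}\geq0$.
By continuity, $d_{\lambda,t}$ is singular for some $t\in[0,t_1)$.
This gives $\Theta\in C_c^\infty$ and $\eta\in H\setminus\{0\}$ satisfying \eqref{eq:lin} in $H^*$. By symmetry, \eqref{eq:lin} then holds in the sense of distributions.

\noindent{\it Step 3. Decay.}
We have $\Delta\eta=\div G$ with $G=\eta\cR\Theta+\Theta\cR\eta$. Induction gives $\nabla\eta\in H^k$ for all $k$, so $\eta$ is smooth.
From $\eta/r\in L^2$ and $|\cR\Theta|\leq C\jb{x}^{-2}$ we get $G\in L^{4/3}\cap L^2$.
Hence $\nabla\eta\in L^{4/3}$ and $\eta\in L^4$. The symmetry excludes additive constants here, and it also shows that $\cR\eta$ is the usual Riesz transform.
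It follows that $\jb{x}^{1/4}G\in L^1$.
If $Q$ is the rotation by $\pi/n$, then $G(Qx)=-QG(x)$. As $n\geq2$, this gives $\int G\,dx=0$.
Moreover $\div G=\cR\Theta\cdot\nabla\eta+\cR\eta\cdot\nabla\Theta\in L^1$. Therefore
\[
2^j\n{\Delta_j\eta}_{L^1}\leq C\min\big\{\n{\Delta_jG}_{L^1},\,2^{-j}\n{\div G}_{L^1}\big\}\leq C\min\{2^{j/4},2^{-j}\}.
\]
So $\Theta\pm\eta\in X_{1,1}$. Both functions solve \eqref{eq:QG} with the smooth force
$f=-\Delta\Theta+\cN[\Theta,\Theta]+\cN[\eta,\eta]$, which lies in $Y_{1,1}$ by Lemma \ref{lemm:FI}.
\end{proof}

For part (2) we use homogeneous solutions of degree $-1$. For these, \eqref{eq:QG} reduces to a viscous equation of Constantin--Lax--Majda type on the circle.
Our profiles have double poles, like Schochet's solutions \cite{Sch} of that model. Related reductions of the inviscid equation appear in \cite{AGJ}.

\begin{proof}[Proof of (2)]
We first note an elementary estimate. If $a=r^{-1}U(\log r,\phi)$ and $|\partial^\nu U(t,\phi)|\leq K\jb{t}^2$ for $|\nu|\leq2$, then
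\begin{equation}\label{eq:elem}
2^k\n{\Delta_ka}_{L^1}\leq CK\jb{k}^2,\qquad k\in\Z.
\end{equation}
To see this, cut $a$ smoothly at $r=2^{-k}$. The inner part has $L^1$ norm at most $CK2^{-k}\jb{k}^2$. The second derivatives of the outer part have $L^1$ norm at most $CK2^k\jb{k}^2$.

\noindent{\it Step 1. Homogeneous solutions with bounded forces.}
For $0\leq\sigma<1$, put
\[
z(\phi)=-48\sum_{m=1}^\infty m\sigma^me^{2im\phi},\qquad h_\sigma=\Im z,\qquad\theta_\sigma=\frac{h_\sigma(\phi)}r.
\]
By \eqref{eq:elem}, $\theta_\sigma\in X_{1,\infty}$. Let $f_\sigma=-\Delta\theta_\sigma+\cN[\theta_\sigma,\theta_\sigma]$.
For $l\geq1$, the bounded harmonic extension of $e^{il\phi}$ to $\R^3_+$ is $((x_1+ix_2)/(|x|+x_3))^l$. So $\Lambda e^{il\phi}=le^{il\phi}/r$.
It follows that $\cR\theta_\sigma=\nabla^\perp\psi$ for a function $\psi(\phi)$ with $\psi'=\Re z$.
The identity $\sum_{l=1}^{m-1}l(m-l)=(m^3-m)/6$ gives $-z''+z^2/2=4z$. Thus, away from the origin,
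\[
f_\sigma=r^{-3}\Im\Big(-z''-z+\frac{z^2}2\Big)=\frac{3h_\sigma}{r^3}=-\Delta g_\sigma,
\]
where
\[
g_\sigma=\frac{G_\sigma(\phi)}r,\qquad G_\sigma=-144\sum_{m=1}^\infty\frac{m\sigma^m}{4m^2-1}\sin2m\phi.
\]
The distribution $f_\sigma+\Delta g_\sigma$ is supported at the origin. By dyadic homogeneity it is a combination of first derivatives of the Dirac mass. Since it is even, it vanishes.

The functions $G_\sigma$ are Abel means of $-18\pi\cos\phi\,\sgn(\sin\phi)$. So they are uniformly bounded and have uniformly bounded variation.
Decompose $g_\sigma$ smoothly into a piece supported in $\{r\leq2\}$, which is bounded in $L^1$, and pieces $g^i$ supported where $r\sim2^i$, $i\geq1$.
Then $\n{\Delta_0g^i}_{L^1}\leq C\n{\nabla g^i}_{L^1}\leq C$ and $\n{\Delta_0g^i}_{L^\infty}\leq C2^{-i}$. Interpolating and summing, we get
\begin{equation}\label{eq:fsigma}
\sup_{0\leq\sigma<1}\n{\Delta_0f_\sigma}_{L^p}<\infty\qquad(p>1).
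\end{equation}

\noindent{\it Step 2. Slow variation of the parameter.}
Let $\sigma:\R\to[0,1)$ be smooth, with $\sigma(t)=0$ for $t\leq0$ and $\sigma(t)=1-t^{-1/8}$ for $t\geq2$. Put
\[
U(t,\phi)=h_{\sigma(t)}(\phi),\qquad\theta=r^{-1}U(\log r,\phi),\qquad f=-\Delta\theta+\cR\theta\cdot\nabla\theta.
\]
From $|\partial_\sigma^k\partial_\phi^lh_\sigma|\leq C(1-\sigma)^{-2-k-l}$ we obtain
\begin{equation}\label{eq:U}
|\partial^\nu U|\leq C\jb{t}^{1/2},\qquad|\partial_t\partial^\nu U|\leq C\jb{t}^{-1/2}\qquad(|\nu|\leq2).
\end{equation}
Thus $\theta$ is smooth and vanishes at infinity, $\nabla\theta\in L^{4/3}$ and $\Delta\theta\in L^1$.
Hence $\theta\in\dH^{1/2}\subset L^4$, and $f$ is smooth and integrable.

For $j\in\Z$, let $\sigma_j=\sigma(-j\log2)$, $a^j=2^{-j}\theta(2^{-j}\cdot)$ and $f^j=2^{-3j}f(2^{-j}\cdot)$.
Then $a^j=r^{-1}U(\log r-j\log2,\phi)$. By \eqref{eq:U} and \eqref{eq:elem},
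\[
2^k\n{\Delta_k(a^j\pm\theta_{\sigma_j})}_{L^1}\leq C\jb{j}^{\pm1/2}\jb{k}^2.
\]
We insert these bounds into
\[
f^j-f_{\sigma_j}=-\Delta(a^j-\theta_{\sigma_j})+\cN[a^j+\theta_{\sigma_j},a^j-\theta_{\sigma_j}].
\]
In the quadratic term the powers of $\jb{j}$ cancel. Lemma \ref{lemm:pair} and Bernstein's inequality give
\[
\n{\Delta_0(f^j-f_{\sigma_j})}_{L^1}\leq C\sum_{k\in\Z}2^{-|k|}\jb{k}^4\leq C.
\]
Since $\n{\Delta_0f^j}_{L^p}=2^{(2/p-3)j}\n{\Delta_jf}_{L^p}$, it follows from \eqref{eq:fsigma} that $f\in Y_{p,\infty}$ for every $p>1$.

Finally let $j\to-\infty$. By \eqref{eq:U}, $a^j-\theta_{\sigma_j}\to0$ locally uniformly away from the origin. Also $h_{\sigma_j}\to12\pi(\delta_0'+\delta_\pi')$ as distributions on the circle.
Hence $a^j\to12\pi x_1\delta_0'(x_2)$ in the half plane $\{x_1>0\}$.
Pair this limit with $\varepsilon^{-2}\varphi((x-(1,0))/\varepsilon)$, where $\varphi\in C_c^\infty$ and $\int\partial_{x_2}\varphi(x_1,0)\,dx_1\neq0$. The result has size $\varepsilon^{-2}$ as $\varepsilon\to0$.
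If $\theta$ belonged to $\dB^{-1}_{\infty,\infty}$, the functions $a^j$ would be bounded in that space, and the pairing would be $O(\varepsilon^{-1})$.
Therefore $\theta\notin\dB^{-1}_{\infty,\infty}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGJ} K.~Abe, J.~G\'omez-Serrano and I.-J.~Jeong, \emph{Homogeneous steady states for the generalized surface quasi-geostrophic equations}, arXiv:2510.03009.
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem{Cal} C.~P.~Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. \textbf{318} (1990).
\bibitem{CFMS} \'A.~Castro, D.~Faraco, F.~Mengual and M.~Solera, \emph{Unstable vortices, sharp non-uniqueness with forcing, and global smooth solutions for the SQG equation}, arXiv:2502.10274.
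\bibitem{CC} D.~Chamorro and M.~F.~Cortez, \emph{The role of the dimension in uniqueness results for the stationary quasi-geostrophic system}, arXiv:2411.16414.
\bibitem{CKL} X.~Cheng, H.~Kwon and D.~Li, \emph{Non-uniqueness of steady-state weak solutions to the surface quasi-geostrophic equations}, arXiv:2007.09591.
\bibitem{Dai} M.~Dai, \emph{Existence and stability of steady-state solutions to the quasi-geostrophic equations in $\R^2$}, arXiv:1503.04742.
\bibitem{DP} M.~Dai and Q.~Peng, \emph{Non-unique stationary solutions of forced SQG}, arXiv:2302.03283.
\bibitem{F24} M.~Fujii, \emph{Ill-posedness of the two-dimensional stationary Navier--Stokes equations on the whole plane}, arXiv:2304.08367.
\bibitem{F26} M.~Fujii, \emph{Non-unique $L^2$ solutions to the stationary Navier--Stokes equations on the whole plane}, arXiv:2608.17456.
\bibitem{FI} M.~Fujii and T.~Iwabuchi, \emph{Sharp well-posedness and ill-posedness of the stationary quasi-geostrophic equation}, arXiv preprint, March 2025.
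\bibitem{Gol} K.~K.~Golovkin, \emph{Nonuniqueness of the solutions of certain boundary problems for the equations of hydromechanics}, USSR Comput. Math. Math. Phys. \textbf{4} (1964).
\bibitem{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski, \emph{Paracontrolled distributions and singular PDEs}, Forum Math. Pi \textbf{3} (2015).
\bibitem{GKR} J.~Guillod, M.~Korobkov and X.~Ren, \emph{Existence and uniqueness for plane stationary Navier--Stokes equations with compactly supported force}, Comm. Math. Phys. \textbf{397} (2023).
\bibitem{HS} F.~Hadadifard and A.~G.~Stefanov, \emph{On the forced surface quasi-geostrophic equation: existence of steady states and sharp relaxation rates}, arXiv:2008.09868.
\bibitem{KR} M.~Korobkov and X.~Ren, \emph{Uniqueness of plane stationary Navier--Stokes flow past an obstacle}, Arch. Ration. Mech. Anal. \textbf{240} (2021).
\bibitem{Mar} F.~Marchand, \emph{Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$}, Comm. Math. Phys. \textbf{277} (2008).
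\bibitem{MS} F.~Mengual and M.~Solera, \emph{Sharp nonuniqueness for the forced 2D Navier--Stokes and dissipative SQG equations}, arXiv:2601.00331.
\bibitem{Sch} S.~Schochet, \emph{Explicit solutions of the viscous model vorticity equation}, Comm. Pure Appl. Math. \textbf{39} (1986).
\end{thebibliography}
\end{document}
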